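\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\A}{{\mathcal A}}
\newcommand{\Zp}{{\mathbb Z}/p{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}

\begin{document}

\title{Almost all sums of dilates in groups of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A\subset\Zp$ have density $\alpha$. We show that, if $\alpha$ is not too small, then $|\A+t\cdot\A|\geq p-\alpha^{-2}$ for all but $p^{o(1)}$ values of $t$, and we describe the missing residues. As a consequence, we solve exactly the covering problem for sums of two dilates: for $p$ large, every set with more than $\lceil p/4\rceil$ elements satisfies $\A+t\cdot\A=\Zp$ for some $t$, and $\lceil p/4\rceil$ elements do not suffice. We also show that, at fixed density and outside a negligible set of dilates, the average number of missing residues is at most $\frac12(\log_2\alpha)^2+o(1)$, where the constant $\frac12$ is best possible.
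\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $t$ a non-zero residue modulo $p$. For a non-empty set $\A\subset\Zp$, the Cauchy--Davenport theorem bounds the sum of dilates $\A+t\cdot\A=\{a+ta':a,a'\in\A\}$ from below by
\begin{equation}
\label{CD}
|\A+t\cdot\A|\geq\min(2|\A|-1,p).
\end{equation}
This contains two statements: small sets double, and sets of density above $1/2$ cover the group. Since a set should not resemble its own dilate, one expects to do better on both counts.

For finite sets of integers only the first question makes sense, and it is settled. Bukh \cite{Bukh} showed that the factor $2$ may be replaced by $|t|+1$ up to an error $o(|\A|)$, and Balog and Shakan \cite{BS} reduced the error to a constant depending on $t$.

The problem modulo $p$ was introduced by Plagne \cite{Plagne}. He improved the factor $2$ for sets of small density (to $2.08$ when $|t|=2$), and conjectured for each integer $t\geq2$ a bound
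\begin{equation}
\label{conj}
|\A+t\cdot\A|\geq\min\big((t+1)|\A|-c(t),p\big).
\end{equation}
Fiz Pontiveros \cite{FP} proved \eqref{conj} when the density is small enough in terms of $t$. He also showed that its covering part fails completely: for each $t$ and each density below $1/2$, there are sets for which $\A+t\cdot\A$ misses a positive proportion of the group. Conlon and Lim \cite{CL} found sets of density $\alpha$ for which $\A+t\cdot\A$ has density only $\alpha\exp(O(\sqrt{\log(1/\alpha)}))$, however large the fixed integer $t$ may be.

In these constructions the set is tailored to the dilate. This leaves the question of whether one dense set can behave badly for many dilates at once. A second moment computation gives, for a set of density $\alpha$,
\begin{equation}
\label{second}
\sum_{t\neq0}\big(p-|\A+t\cdot\A|\big)\leq\alpha^{-2}p .
\end{equation}
This allows any bounded number of missing residues for a positive proportion of the dilates, and it does not produce a single $t$ with $\A+t\cdot\A=\Zp$.

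The existence of such a $t$ was recently studied by Hong, Liang and Shen \cite{HLS}, as a finite field form of the problem of Peres and Schlag on projections with non-empty interior. They proved it for $p$ large and
$$
|\A|>\left(\frac12-10^{-3}\right)p,
$$
and asked whether $|\A|\gg p^{1-\delta}$ is enough. An example of Shkredov, reported in \cite{HLS}, shows that it is not: for $p\equiv3\pmod 4$, there is a set with $(p-3)/4$ elements for which no dilate works.

In this paper we close the gap between these two bounds. We also show that the covering predicted by \eqref{conj} does take place, up to a bounded number of residues, for all but very few dilates.

\section{Letting the dilate vary}

Throughout, $\Gamma$ is the multiplicative group of $\Zp$, and $Q\subset\Gamma$ is the subgroup of squares. Given $\A\subset\Zp$, we write
$$
\alpha=|\A|/p\qquad\text{and}\qquad\Delta(t)=p-|\A+t\cdot\A|\quad(t\in\Gamma).
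$$
The letter $p_0$ denotes a sufficiently large absolute constant. Here is our main result.

\begin{Theorem}
\label{Th1}
Let $p\geq p_0$ be a prime, let $2/\log\log p\leq\varepsilon\leq1/2$, and put $\delta=2^{-12/\varepsilon}$. Let $\A\subset\Zp$ have density $\alpha\geq p^{-\delta}$. Then there are sets $P\subset(\Zp)^2$ and $T\subset\Gamma$, with
$$
|P|\leq\alpha^{-2}\qquad\text{and}\qquad|T|\leq p^{\varepsilon},
$$
such that, for every $t\in\Gamma\setminus T$,
$$
(\Zp)\setminus(\A+t\cdot\A)\subset\{u+tv:(u,v)\in P\}.
$$
\end{Theorem}

Geometrically, apart from $p^\varepsilon$ directions and those of the axes, every line which avoids the grid $\A\times\A$ goes through one of at most $\alpha^{-2}$ points. The choice $\varepsilon=17/\log\log p$ gives the following corollary.

\begin{Corollary}
\label{corol}
If $p\geq p_0$ and $\alpha\geq\exp(-\sqrt{\log p})$, then
$$
|\A+t\cdot\A|\geq p-\alpha^{-2}
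$$
for all but at most $p^{17/\log\log p}$ values of $t\in\Gamma$.
\end{Corollary}

The points of $P$ cannot be dispensed with. For $p$ odd, consider
\begin{equation}
\label{example}
\A=Q\setminus(1+Q),
\end{equation}
which has exactly $\lceil p/4\rceil$ elements (see \eqref{count} below). If $-t$ is not a square, then $0\notin\A+t\cdot\A$. If $-t\in Q$, then $1-t\cdot\A\subset1+Q$, so that $1\notin\A+t\cdot\A$. When $p\equiv3\pmod4$, this is Shkredov's set with one element added. Our second result says that no larger example exists.

\begin{Theorem}
\label{Th2}
Let $p\geq p_0$ be a prime. If $\A\subset\Zp$ satisfies $|\A|>\lceil p/4\rceil$, then
$$
\A+t\cdot\A=\Zp
$$
for some $t\in\Gamma$. If $\alpha\geq1/4+\eta$ for a fixed $\eta>0$, this holds for at least $(1/3-o(1))p$ values of $t$.
\end{Theorem}

The proportion $1/3$ is also optimal, as the set of non-zero cubes shows when $p\equiv1\pmod3$.

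Below density $1/4$, we can say how many residues are typically missing. The answer is far smaller than \eqref{second} suggests.

\begin{Theorem}
\label{Th3}
Fix $0<\beta\leq1/2$. Let $p$ tend to infinity and let $\A\subset\Zp$ have density $\beta+o(1)$.

{\rm(i)} There is a set $T$ of at most $\sqrt p$ dilates such that
$$
\frac1p\sum_{t\in\Gamma\setminus T}\Delta(t)\leq\frac12\left(\log_2\frac1\beta\right)^2+o(1).
$$

{\rm(ii)} For all but $o(p)$ values of $t$,
$$
\Delta(t)\leq\frac{2}{e\beta}+O\big(\beta^{-1/2}\log^2(1/\beta)\big).
$$

The bound {\rm(i)} is attained whenever $1/\beta$ is a power of $2$, and the constant $2/e$ in {\rm(ii)} cannot be decreased.
\end{Theorem}

Up to the constant, the first of these bounds persists for much sparser sets.

\begin{Theorem}
\label{Th4}
Let $p\geq p_0$ and $c=2^{-24}$. Assume that $p^{-c}\leq\alpha\leq1/2$ and put $L=\log(1/\alpha)$. There is a set $T$ of at most $\sqrt p$ dilates such that
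$$
\frac1p\sum_{t\in\Gamma\setminus T}\Delta(t)\ll L^2\exp\left(\frac{120L^2}{\log p}\right).
$$
\end{Theorem}

For $\alpha\geq\exp(-\sqrt{\log p})$ this has the right order of magnitude. For $\alpha=p^{-\delta}$, it replaces the average $p^{2\delta}$ given by \eqref{second} with $p^{120\delta^2+o(1)}$.

We do not know the true size of the exceptional set in Corollary \ref{corol}. The next remark, which adapts a construction from \cite{CL}, shows that it is unbounded at every density below $1/2$.

\begin{Remark}
\rm Put $n=\lfloor\frac12\log_2p\rfloor$ and $\nu(x)=\sum_{0\leq j<n}\{2^jx/p\}$. Fix $\theta>0$, let $h=\lfloor\theta\sqrt n\rfloor$, and take $\A=\{x:\nu(x)\leq n/2-h\}$. Since $\nu(x)$ is within $1$ of the sum of the first $n$ binary digits of $x/p$, the central limit theorem shows that the density of $\A$ is close to $1/2$ when $\theta$ is small. We have $\nu(x+y)\leq\nu(x)+\nu(y)$ and $\nu(2^kx)\leq\nu(x)+k$, so $\nu\leq n-h$ on $\A+2^k\cdot\A$ for $0\leq k\leq h$. But $\nu(-y)>n-1$ for $0<y<p/2^n$. Hence $\Delta(t)\gg\sqrt p$ for $\gg_\theta\sqrt{\log p}$ values of $t$.
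\end{Remark}

As in \cite{HLS}, we view a missing residue as an affine map which moves $\A$ off itself. The principle that many lines behaving abnormally on a grid must include many parallel or concurrent ones goes back to Elekes \cite{Elekes}. It was developed over prime fields by Murphy \cite{Murphy} and by Petridis, Roche-Newton, Rudnev and Warren \cite{PRRW}. We obtain the form we need in Section \ref{S3}, by the flattening method of Bourgain and Gamburd \cite{BG}. In Section \ref{S4} we show that distinct concurrent families are almost orthogonal, which bounds their number and proves Theorem \ref{Th1}.

Each such family forces a multiplicative structure on a translate of $\A$, and Weil's bound makes these structures independent. Our way of exploiting this is close to the wrappers of Semchankau \cite{Sem}, who used a similar independence to study $\A(\A+\A)$. It leads to Theorem \ref{Th2} in Sections \ref{S5} to \ref{S7}, and to Theorem \ref{Th3} in Section \ref{S8}. Theorem \ref{Th4} is proved by a sieve in Section \ref{S9}.

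\section{Proof of Theorem \ref{Th1}: expansion in the affine group}
\label{S3}

Let $G$ be the group of maps $g:y\mapsto sy+b$, with $s\in\Gamma$ and $b\in\Zp$. We identify $g$ with the point $(s,b)$ of the plane. A vertical line then consists of the maps with a given slope $s$. Any other line is of the form $\{g:g(v)=u\}$, and we call it the \emph{pencil} of $(u,v)$. A probability measure on $G$ is \emph{$\rho$-spread} if it gives mass at most $\rho$ to every line.

We shall use Theorem 2.1 of \cite{PRRW}.

\begin{Lemma}
\label{energy}
Let $X\subset G$ have at most $m$ points on any vertical line and at most $M$ points on any line. If $m|X|\leq p^2$, then the number of solutions of $g_1^{-1}g_2=g_3^{-1}g_4$ in $X$ is
$$
\ll m^{1/2}|X|^{5/2}+M|X|^2.
$$
\end{Lemma}

Let $\pi(g)f=f\circ g^{-1}$ be the unitary representation of $G$ on the functions of mean zero on $\Zp$, with the scalar product $\langle f,f'\rangle=p^{-1}\sum_xf(x)\overline{f'(x)}$. For a measure $\mu$ on $G$, put $\pi(\mu)=\sum_g\mu(g)\pi(g)$.

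\begin{Lemma}
\label{expansion}
Let $p\geq p_0$ and $1/\log\log p\leq\kappa\leq1/4$. If $\mu$ is $p^{-\kappa}$-spread, then
$$
\|\pi(\mu)\|\leq p^{-\gamma},\qquad\text{where }\gamma=2^{-5/\kappa}.
$$
\end{Lemma}

To prove this, put $\rho=p^{-\kappa}$, $\|\mu\|_2^2=\sum_g\mu(g)^2$ and $\Phi(\mu)=\sqrt p\,\|\mu\|_2$. The action of $G$ is doubly transitive, so $\pi$ is irreducible of dimension $p-1$. Schur's orthogonality relations give $\sum_g|\langle\pi(g)f,f'\rangle|^2=p\|f\|^2\|f'\|^2$, whence, by the Cauchy--Schwarz inequality,
\begin{equation}
\label{schur}
\|\pi(\mu)\|\leq\Phi(\mu).
\end{equation}
Writing $\check\mu(g)=\mu(g^{-1})$, we claim that
\begin{equation}
\label{flat}
\Phi(\check\mu*\mu)\leq\rho^{1/5}\max(\Phi(\mu),1).
\end{equation}

Let $w_0=\rho^{1/2}/p$. For each of the $O(\log p)$ numbers $w=2^jw_0<1$, with $j\geq0$, let $\mu_w$ be the restriction of $\mu$ to $X_w=\{g:w<\mu(g)\leq2w\}$. The remaining part $\mu'$ of $\mu$ satisfies $\|\mu'\|_2^2\leq w_0$. The set $X_w$ has at most $1/w$ points, and at most $\rho/w$ on any line. Since $\rho/w^2\leq p^2$, Lemma \ref{energy} applies and gives
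$$
\|\check\mu_w*\mu_w\|_2^2\ll w^4\left((\rho/w)^{1/2}|X_w|^{5/2}+(\rho/w)|X_w|^2\right)\ll\rho^{1/2}w^2|X_w|\leq\rho^{1/2}\|\mu\|_2^2 .
$$
The equations $g_1^{-1}g_2=g_3^{-1}g_4$ and $g_3g_1^{-1}=g_4g_2^{-1}$ are equivalent, so
$$
\|\check\mu_w*\mu_{w'}\|_2^2=\sum_g(\mu_w*\check\mu_w)(g)\,(\mu_{w'}*\check\mu_{w'})(g)\leq\|\check\mu_w*\mu_w\|_2\,\|\check\mu_{w'}*\mu_{w'}\|_2 ,
$$
where the last step uses Cauchy--Schwarz and the case $w=w'$ of the identity. By Young's inequality, the terms involving $\mu'$ contribute at most $2\|\mu'\|_2$ to $\|\check\mu*\mu\|_2$. Therefore
$$
\Phi(\check\mu*\mu)\ll(\log p)^2\rho^{1/4}\Phi(\mu)+\rho^{1/4},
$$
which implies \eqref{flat} because $\kappa\geq1/\log\log p$ and $p\geq p_0$.

Left translations of $G$ permute the lines, so $\check\mu*\mu$ is again $\rho$-spread. Moreover $\|\pi(\check\mu*\mu)\|=\|\pi(\mu)\|^2$. Starting from $\Phi(\mu)\leq\sqrt p$, we apply \eqref{flat} $k=\lceil5/(2\kappa)\rceil+1$ times, and then \eqref{schur}. This yields $\|\pi(\mu)\|^{2^k}\leq\rho^{1/5}$. The lemma follows, since for $\kappa\leq1/4$ we have
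$$
\frac{\kappa}{5\cdot2^k}\geq\frac{\kappa}{20}\,2^{-5/(2\kappa)}\geq2^{-5/\kappa}.
$$

\section{Proof of Theorem \ref{Th1} concluded: counting the pencils}
\label{S4}

By \eqref{CD} we may assume that $\alpha\leq1/2$. Put $\kappa=\varepsilon/2$ and $\gamma=2^{-10/\varepsilon}$. Then $\gamma\geq16\delta$, so that
$$
p^{-\gamma}\leq\alpha^{16}.
$$

Call $g\in G$ \emph{empty} if $g(\A)\cap\A=\emptyset$. A residue $b$ is missing from $\A+t\cdot\A$ if and only if the map $y\mapsto-ty+b$ is empty. This map lies in the pencil of $(u,v)$ if and only if $b=u+tv$. The slopes of the empty maps of that pencil form the set
$$
S_{uv}=\{s\in\Gamma:(\A-u)\cap s\cdot(\A-v)=\emptyset\}.
$$
The function $f=1_\A-\alpha$ satisfies $\|f\|^2=\alpha(1-\alpha)$ and
\begin{equation}
\label{corr}
\langle\pi(g)f,f\rangle=-\alpha^2\qquad\text{for every empty }g.
\end{equation}

We define
$$
P=\{(u,v):|S_{uv}|\geq p^\kappa\}.
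$$
For $(u,v)\in P$, let $\pi_{uv}$ be the average of $\pi(g)$ over the empty maps in the pencil of $(u,v)$. These operators have norm at most $1$, and we claim that
\begin{equation}
\label{orth}
\|\pi_{uv}^*\pi_{u'v'}\|\leq p^{-\gamma}\ \text{ if }u\neq u',\qquad
\|\pi_{uv}\pi_{u'v'}^*\|\leq p^{-\gamma}\ \text{ if }v\neq v'.
\end{equation}
Indeed, let $g$ and $g'$ be independent and uniformly distributed among the empty maps of the two pencils, and suppose that $u\neq u'$. The slope of $g^{-1}g'$ takes any given value with probability at most $p^{-\kappa}$. The event $g^{-1}g'(x)=y$ reads $g'(x)=g(y)$. If $x\neq v'$, it determines $g'$ in terms of $g$. If $y\neq v$, it determines $g$ in terms of $g'$. If $(x,y)=(v',v)$, it is impossible. Thus the law of $g^{-1}g'$ is $p^{-\kappa}$-spread, and Lemma \ref{expansion} gives the first inequality. The second is obtained by applying the same argument to $g^{-1}$ and $g'^{-1}$.

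We now add up the operators, in the manner of the Cotlar--Stein lemma. Let $N=|P|$, and let $R_u=\sum_{v:(u,v)\in P}\pi_{uv}$, a sum of $n_u$ terms, say. The second inequality in \eqref{orth} gives
$$
\|R_u\|^2=\|R_uR_u^*\|\leq n_u+p^{-\gamma}n_u^2.
$$
For $R=\sum_uR_u$, the first one then gives
$$
\|R\|^2=\|R^*R\|\leq\sum_u\|R_u\|^2+p^{-\gamma}\sum_{u\neq u'}n_un_{u'}\leq N+p^{-\gamma}N^2.
$$
On the other hand, $N\alpha^2=|\langle Rf,f\rangle|\leq\alpha(1-\alpha)\|R\|$ by \eqref{corr}. If $N\neq0$, we obtain
$$
\alpha^2+2\alpha^3\leq\frac{\alpha^2}{(1-\alpha)^2}\leq\frac1N+\alpha^{16},
$$
and so $N\leq\alpha^{-2}$.

Finally, let $T$ be the set of $t\in\Gamma$ for which some empty map of slope $-t$ lies in the pencil of no point of $P$. Choose one such map for each $t\in T$. The chosen maps have distinct slopes, and every pencil contains fewer than $p^\kappa$ of them. If we had $|T|>p^{2\kappa}$, the uniform measure on them would be $p^{-\kappa}$-spread. Lemma \ref{expansion} and \eqref{corr} would then give $\alpha^2\leq p^{-\gamma}\leq\alpha^{16}$, which is false. Hence $|T|\leq p^\varepsilon$, and Theorem \ref{Th1} is proved.

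\section{Proof of Theorem \ref{Th2}: a multiplicative model}
\label{S5}

For a function $h$ on $\Gamma$, we write $\E h$ for its mean, $h=\sum_\chi\widehat h(\chi)\chi$ for its expansion in multiplicative characters, and
$$
\|h\|_W=\sum_\chi|\widehat h(\chi)|.
$$
This norm is submultiplicative. By Parseval's identity and the Cauchy--Schwarz inequality,
\begin{equation}
\label{wiener}
\big\|x\mapsto\E_{s\in\Gamma}\,h(s)h'(xs^{\pm1})\big\|_W\leq(\E|h|^2)^{1/2}(\E|h'|^2)^{1/2}.
\end{equation}
Functions on $\Gamma$ are always extended by $h(0)=0$. We use Weil's bound in the following form.

\begin{Lemma}
\label{weil}
For distinct residues $u_1,\dots,u_r$ and functions $h_1,\dots,h_r$ on $\Gamma$,
$$
\left|\frac1p\sum_{x\in\Zp}\prod_{i=1}^rh_i(x-u_i)-\prod_{i=1}^r\E h_i\right|\leq\frac r{\sqrt p}\prod_{i=1}^r\|h_i\|_W.
$$
\end{Lemma}

Indeed, by linearity we may take the $h_i$ to be characters. If they are all trivial, the sum over $x$ equals $p-r$. If $r'\geq1$ of them are non-trivial, its modulus is at most $(r'-1)\sqrt p+r-r'$, by Theorem 11.23 of \cite{IK}.

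From now until the end of Section \ref{S8}, we consider a sequence of primes $p\to\infty$ and of sets $\A\subset\Zp$ whose densities are bounded away from $0$. We apply Theorem \ref{Th1} with $\varepsilon=1/2$, and let $U$ be the set of coordinates of the points of $P$. Thus $|U|\leq2\alpha^{-2}$, $|T|\leq\sqrt p$, and
\begin{equation}
\label{pencils}
\Delta(t)\leq|\{(u,v)\in U^2:-t\in S_{uv}\}|\qquad(t\in\Gamma\setminus T).
\end{equation}

\begin{Lemma}
\label{model}
There are sets $M_u\subset\Gamma$ $(u\in U)$, of densities $m_u$ in $\Gamma$, with the following properties.

{\rm(a)} All but $o(p)$ elements of $\A-u$ lie in $M_u$.

{\rm(b)} We have $\alpha\leq\prod_{u\in U}m_u+o(1)$.

{\rm(c)} For all $u,v\in U$, all but $o(p)$ elements of $S_{uv}$ lie in
$$
D_{uv}=\{s\in\Gamma:M_u\cap sM_v=\emptyset\}=\Gamma\setminus M_uM_v^{-1}.
$$
\end{Lemma}

To prove this, put $j=\lfloor(\log p)^{1/4}\rfloor$ and $X_u=(\A-u)\setminus\{0\}$. For each $(u,v)\in U^2$, define four functions from $\Gamma$ to $[0,1]$ by
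\begin{align*}
\phi(x)&=\E_s\,1_{S_{uv}}(s)1_{X_v}(x/s),&f_{uv}&=(1-\phi)^{j^2},\\
\psi(y)&=\E_s\,1_{S_{uv}}(s)f_{uv}(sy),&g_{uv}&=(1-\psi)^{j}.
\end{align*}
By the definition of $S_{uv}$, the function $\phi$ vanishes on $X_u$, so $f_{uv}=1$ there. Using $1-g_{uv}\leq j\psi$ and the inequality $z(1-z)^n\leq1/n$ on $[0,1]$, we get
\begin{gather}
\label{w1}
\E\,1_{X_v}(1-g_{uv})\leq j\,\E\,1_{X_v}\psi=j\,\E\,\phi f_{uv}\leq1/j,\\
\label{w2}
\E_{s,y}\,1_{S_{uv}}(s)f_{uv}(sy)g_{uv}(y)=\E\,\psi g_{uv}\leq1/j.
\end{gather}
By \eqref{wiener}, both $\|\phi\|_W$ and $\|\psi\|_W$ are at most $1$. Hence $\|f_{uv}\|_W$ and $\|g_{uv}\|_W$ are at most $2^{j^2}=p^{o(1)}$.

Put $F_u=\prod_{v\in U}f_{uv}g_{vu}$. Then $\|F_u\|_W=p^{o(1)}$, and $\E\,1_{X_u}(1-F_u)=o(1)$ by \eqref{w1}. Lemma \ref{weil} now gives
$$
\alpha\leq\frac1p\sum_x\prod_{u\in U}F_u(x-u)+o(1)=\prod_{u\in U}\E F_u+o(1).
$$
It follows that the sets $M'_u=\{x:F_u(x)\geq j^{-1/4}\}$ satisfy (a) and (b). By \eqref{w2}, the equation $x=sy$ has at most $j^{-1/2}p^2$ solutions with $x\in M'_u$, $s\in S_{uv}$ and $y\in M'_v$.

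We now use Green's removal lemma (Theorem 1.5 of \cite{Green}): if an equation $x_1x_2x_3=1$ has $o(n^2)$ solutions with the $x_i$ in three given subsets of an abelian group of order $n$, then all the solutions can be destroyed by deleting $o(n)$ elements from each subset. We apply it in $\Gamma$ to each of the boundedly many pairs $(u,v)$, and let $M_u$ be what remains of $M'_u$ after all the deletions. This preserves (a) and (b), and ensures (c). The lemma is proved.

Let $d_{uv}$ be the density of $D_{uv}$ in $\Gamma$. The sets $M_u$ are non-empty for $p$ large, so
\begin{equation}
\label{trivial}
d_{uv}\leq1-\max(m_u,m_v),\qquad\text{and}\qquad m_u+m_v\leq1\ \text{ if }D_{uv}\neq\emptyset.
\end{equation}
In proving Theorems \ref{Th2} and \ref{Th3} we are free to pass to subsequences. We therefore assume that $|U|$ is constant and that, for some numbering of $U$, all the quantities $\alpha$, $m_u$ and $d_{uv}$ converge. We write $\bar\alpha$, $\bar m_u$ and $\bar d_{uv}$ for their limits, so that
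\begin{equation}
\label{product}
\bar\alpha\leq\prod_{u\in U}\bar m_u .
\end{equation}
Call the pair $(u,v)$ \emph{active} if $\bar d_{uv}>0$. By \eqref{pencils} and (c), for all but $o(p)$ values of $t$ we have
\begin{equation}
\label{active}
\Delta(t)\leq|\{(u,v)\text{ active}:-t\in S_{uv}\cap D_{uv}\}|.
\end{equation}

\section{Proof of Theorem \ref{Th2} continued: Kneser's theorem}
\label{S6}

Kneser's theorem (Theorem 5.5 of \cite{TV}) states that, if $X$ and $Y$ are non-empty subsets of $\Gamma$ and $H$ is the stabilizer of $XY$, then
$$
|XY|\geq|XH|+|YH|-|H|.
$$

Assume that $\bar\alpha\geq1/4$. Suppose first that at least two elements of $U$ occur in active pairs. Then either some pair $(u,v)$ with $u\neq v$ is active, or two pairs $(u,u)$ and $(v,v)$ are. In both cases \eqref{trivial} gives $\bar m_u+\bar m_v\leq1$, and \eqref{product} forces
\begin{equation}
\label{critical}
\bar\alpha=\frac14,\qquad\bar m_u=\bar m_v=\frac12,\qquad\bar m_w=1\quad(w\neq u,v).
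\end{equation}

This already gives the second assertion of the theorem. If $\bar\alpha>1/4$, there is either no active pair, in which case $\Delta(t)=0$ for almost all $t$, or a single one $(u,u)$. In the latter case, \eqref{active} shows that $\Delta(t)=0$ for all but $o(p)$ of the $t$ with $-t\in M_uM_u^{-1}$. Let $H$ be the stabilizer of this set. If $M_u$ meets two cosets of $H$, then by Kneser's theorem $M_uM_u^{-1}$ has density at least $3m_u/2>3/8$. Otherwise it equals $H$, a subgroup of density greater than $1/4$, hence at least $1/3$.

We turn to the first assertion. Suppose, for a contradiction, that along our sequence $|\A|>\lceil p/4\rceil$ and $\Delta(t)\geq1$ for every $t\in\Gamma$. By \eqref{active}, the sets $D_{uv}$ attached to active pairs cover all but $o(p)$ elements of $\Gamma$. A single set $D_{uu}$ cannot do this, by \eqref{trivial}. Thus \eqref{critical} holds, and only $u$ and $v$ occur in active pairs. An affine transformation of $\A$ does not change $\Delta$, so we may assume that these two elements are $0$ and $1$.

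Consider any active pair $(u,v)\in\{0,1\}^2$. Let $H$ be the stabilizer of $M_uM_v^{-1}$, and $k$ its index. Kneser's theorem gives $1-d_{uv}\geq m_u+m_v-1/k$, that is,
$$
d_{uv}\leq1/k+o(1).
$$
Hence $k$ is bounded. As $D_{uv}$ is a non-empty union of cosets of $H$, it is a single coset for $p$ large. For $s\in D_{uv}$, the sets $M_uH$ and $sM_vH$ are disjoint, so both have density $1/2+o(1)$. These densities are multiples of $1/k$, so they equal $1/2$ and $k$ is even.

The sets $D_{uv}$ attached to active pairs are therefore cosets of subgroups of bounded even index. Since they cover almost all of $\Gamma$, they cover it entirely. Now $1$ belongs to neither $D_{00}$ nor $D_{11}$, and $D_{10}=D_{01}^{-1}$. It follows that $(0,1)$ is active and that $D_{01}=D_{10}$ is a subgroup. So $\Gamma$ is covered by at most three cosets of subgroups of even index, and one of these subgroups must be $Q$.

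Consequently one of $M_0$ and $M_1$ agrees, up to $o(p)$ elements, with a coset of $Q$. The two sets are disjoint because $1\in D_{01}$, so the other one agrees in the same sense with the other coset. In particular, for $p$ large, $D_{00}$ and $D_{11}$ contain no square, and $D_{01}$ contains only squares. From \eqref{active} we deduce that
\begin{gather}
\label{sq}
\text{all but $o(p)$ squares lie in }S_{01}\cup S_{10},\\
\label{nsq}
\text{all but $o(p)$ non-squares lie in }S_{00}\cup S_{11}.
\end{gather}

\section{Proof of Theorem \ref{Th2} concluded: the last few elements}
\label{S7}

In this section $\chi$ is the Legendre symbol and $\omega=\chi(-1)$. For $\sigma=\pm1$, put
$$
\A_\sigma=\{x:\chi(x)=\sigma,\ \chi(x-1)=-\sigma\}.
$$
Since $\sum_x\chi(x(x-1))=-1$, we have
\begin{equation}
\label{count}
|\A_\sigma|=\frac14\sum_{x\neq0,1}(1+\sigma\chi(x))(1-\sigma\chi(x-1))=\frac{p-1-\sigma+\sigma\omega}4 .
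\end{equation}
In particular the set \eqref{example}, which is $\A_1\cup\{1\}$, has $\lceil p/4\rceil$ elements.

By the preceding section and Lemma \ref{model}(a), all but $o(p)$ elements of $\A$ lie in one of the sets $\A_\sigma$. Comparing cardinalities, we see that $\A$ and $\A_\sigma$ differ by $o(p)$ elements. We may assume that $\sigma$ and $\omega$ are constant along the sequence. Notice that the set $1-\A$ has all the same properties, including \eqref{sq} and \eqref{nsq}, with $-\sigma\omega$ in place of $\sigma$.

We claim that
\begin{equation}
\label{bad0}
\text{if $z\in\A$ and $\chi(z)=-\sigma$, then $z=-1$, $\sigma=1$ and $\omega=-1$.}
\end{equation}
Indeed, let $s\in Q$. If $1+z/s\in\A$ then $s\notin S_{01}$, and if $1+sz\in\A$ then $s\notin S_{10}$. Moreover
$$
1+z/s\in\A_\sigma\iff\chi(s+z)=\sigma,\qquad1+sz\in\A_\sigma\iff\chi(s+1/z)=-1.
$$
Unless $z=1/z$ and $\sigma=1$, Lemma \ref{weil} shows that these two conditions hold together for at least $p/8-O(\sqrt p)$ squares $s$. Replacing $\A_\sigma$ by $\A$ loses only $o(p)$ of them, which contradicts \eqref{sq}. So $z=\pm1$, $\sigma=1$ and $\chi(z)=-1$, as claimed. Applying \eqref{bad0} to $1-\A$, we also find that
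\begin{equation}
\label{bad1}
\text{if $z\in\A$ and $\chi(z-1)=\sigma$, then $z=2$, $\sigma=1$ and $\omega=-1$.}
\end{equation}
Every element of $\A\setminus\A_\sigma$ other than $0$ and $1$ falls under \eqref{bad0} or \eqref{bad1}. There are now three cases.

In the case $\omega=1$, we have $\A\subset\A_\sigma\cup\{0,1\}$. If $\A$ contained both $0$ and $1$, then $S_{01}$ and $S_{10}$ would be empty, contrary to \eqref{sq}. Hence $|\A|\leq(p-1)/4+1=\lceil p/4\rceil$, a contradiction.

In the case $\omega=\sigma=-1$, the element $1$ is excluded by \eqref{bad0}, and $0$ by \eqref{bad1}. Hence $|\A|\leq|\A_{-1}|=(p+1)/4=\lceil p/4\rceil$, again a contradiction.

In the remaining case, $\omega=-1$ and $\sigma=1$, we have $|\A_1|=\lceil p/4\rceil-1$ and
$$
\A\subset\A_1\cup\{-1,0,1,2\}.
$$
So $\A$ contains at least two of these four extra elements, and all but at most two elements of $\A_1$. By Lemma \ref{weil}, every residue other than $0$ and $\pm1$ has $p/16+O(\sqrt p)$ representations as a difference of two elements of $\A_1$, and thus belongs to $\A-\A$. Since $\Delta(-1)\geq1$, it follows that $\pm1\notin\A-\A$. Therefore $\A$ contains exactly one of $-1$ and $0$, and exactly one of $1$ and $2$.

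If $0\in\A$, then $S_{00}$ is empty. Suppose instead that $-1\in\A$, and let $s\neq-1$ be a non-square. Then $-s\in\A_1$ if $\chi(s+1)=1$, and $-1/s\in\A_1$ if $\chi(s+1)=-1$. As soon as $-s$ or $-1/s$ lies in $\A$, we have $\A\cap s\cdot\A\neq\emptyset$. In either situation, $S_{00}$ contains only $O(1)$ non-squares. The same argument applied to $1-\A$ shows that $S_{11}$ contains only $O(1)$ non-squares. This contradicts \eqref{nsq} and completes the proof of Theorem \ref{Th2}.

\section{Proof of Theorem \ref{Th3}: the optimal constants}
\label{S8}

We return to the setting of Section \ref{S5}, with $\bar\alpha=\beta$. We need the elementary inequality
\begin{equation}
\label{elem}
1-y\leq\frac12\log_2\frac1x\,\log_2\frac1y\qquad(0<x\leq y,\ x+y\leq1).
\end{equation}
If $y\leq1/2$, put $z=\log_2(1/y)\geq1$. The right-hand side is at least $z^2/2$, and the function $z^2/2-1+2^{-z}$ vanishes at $z=1$ and increases afterwards. If $y\geq1/2$, put $z=1-y$, so that $x\leq z\leq1/2$. It is enough to see that $\log_2z\,\log_2(1-z)\geq2z$. The two sides agree at $z=1/2$ and in the limit $z\to0$. The left-hand side is concave, because the inequality $-\log a\leq(1-a)/a$ gives
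$$
\big(\log z\,\log(1-z)\big)''=-\frac2{z(1-z)}-\frac{\log(1-z)}{z^2}-\frac{\log z}{(1-z)^2}\leq0 .
$$
This proves \eqref{elem}.

By \eqref{trivial} and \eqref{elem}, we have $d_{uv}\leq\frac12\log_2(1/m_u)\log_2(1/m_v)$ for all $u,v\in U$. Hence \eqref{pencils} and Lemma \ref{model} give
\begin{align*}
\frac1p\sum_{t\in\Gamma\setminus T}\Delta(t)\leq\sum_{u,v\in U}d_{uv}+o(1)&\leq\frac12\left(\sum_{u\in U}\log_2\frac1{m_u}\right)^2+o(1)\\
&\leq\frac12\left(\log_2\frac1\beta\right)^2+o(1),
\end{align*}
which is (i).

For (ii), by \eqref{active} it suffices to count the ordered pairs with $\bar m_u+\bar m_v\leq1$. Let $r_u$ be the number of $v\neq u$ with this property. The count is at most $\sum(1+2r_u)$, the sum being over those $u$ with $\bar m_u\leq1/2$. By \eqref{product}, there are at most $\log_2(1/\beta)$ such $u$, and each satisfies $\beta\leq\bar m_u(1-\bar m_u)^{r_u}$. Thus
$$
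r_u\leq\frac1{\bar m_u}\log\frac{\bar m_u}\beta\leq\frac1{e\beta}.
$$
At most one $u$ has $\bar m_u<\sqrt\beta$, and all the others have $r_u\leq\beta^{-1/2}\log(1/\beta)$. This proves (ii).

It remains to give the examples. Let $\A$ be the set of $x$ such that $x-u\in Q$ for all $0\leq u<r$. By Lemma \ref{weil}, its density is $2^{-r}+O(r/\sqrt p)$. When $-t$ is not a square, $\A+t\cdot\A$ misses the residues $u+tv$ with $0\leq u,v<r$, and these are distinct except for at most $r^4$ values of $t$. So the average in (i) is at least $r^2/2-o(1)$, whichever set of $o(p)$ dilates is discarded. Letting $r$ grow, the same sets show that the factor $L^2$ in Theorem \ref{Th4} is needed.

Next, fix $k\geq2$, let $p\equiv1\pmod k$, and let $H$ be the subgroup of index $k$ in $\Gamma$. Take
$$
\A=\{x\in H:x-u\notin H\text{ for }1\leq u\leq k\}.
$$
Its density tends to $\beta=k^{-1}(1-1/k)^k$. When $-t\in H$, the residues $u$ and $tu$, for $1\leq u\leq k$, are all missing. So $\Delta(t)\geq2k$ for a positive proportion of the dilates, and $2k\sim2/(e\beta)$ as $k\to\infty$.

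\section{Proof of Theorem \ref{Th4}: a sieve}
\label{S9}

We apply Theorem \ref{Th1} with $\varepsilon=1/2$ and define $U$ as before, so that \eqref{pencils} holds and $|U|\leq2\alpha^{-2}\leq\alpha^{-3}$. Let $\tau_{uv}$ be the density of $S_{uv}$ in $\Gamma$. The set $\A'=\A\setminus U$ has density at least $\alpha/2$. Put
$$
k=\min\left(\lceil L\rceil,\left\lfloor\frac{\log p}{30L}\right\rfloor\right)\geq1,\qquad Z=k\alpha^{-1/k}\ll L\exp\left(\frac{60L^2}{\log p}\right).
$$
In view of \eqref{pencils}, it is enough to prove that $\sum_{u,v\in U}\tau_{uv}\ll Z^2$. The choice of $k$ ensures that
\begin{equation}
\label{small}
2k\alpha^{-14k}\leq\alpha^{-15k}\leq\sqrt p .
\end{equation}
The first part of the next lemma is the moment argument of Karatsuba \cite{Kar}. The second is a Selberg-type sieve.

\begin{Lemma}
\label{sieve}
{\rm(a)} For every non-trivial character $\chi$ of $\Gamma$,
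$$
\sum_{v\in U}\big|\E_{y\in\A'}\,\chi(y-v)\big|^2\ll Z.
$$

{\rm(b)} Let $K\geq1$. For each $u\in U$, let $0\leq w_u\leq K$, and let $h_u$ be a real function on $\Gamma$ such that
$$
\E h_u=0,\qquad\E h_u^2\leq Kw_u,\qquad\|h_u\|_W\leq\alpha^{-4},
$$
and $h_u(x-u)=-w_u$ for all $x\in\A'$. Then $\sum_uw_u\leq5KZ$.
\end{Lemma}

For (a), put $b_v=\E_{y\in\A'}\,\chi(y-v)$, $B=\sum_v|b_v|^2$ and $h_v=\operatorname{Re}(\overline{b_v}\chi)$. Then $\E h_v=0$ and $\|h_v\|_\infty\leq\|h_v\|_W\leq|b_v|$, and the mean of $\sum_vh_v(y-v)$ over $\A'$ is $B$. Let the variables $Y_v$ be independent and uniform on $\Gamma$. H\"older's inequality and Lemma \ref{weil} give
$$
\frac\alpha2B^{2k}\leq\frac1p\sum_y\Big(\sum_vh_v(y-v)\Big)^{2k}\leq\E\Big(\sum_vh_v(Y_v)\Big)^{2k}+\frac{2k}{\sqrt p}\Big(\sum_v|b_v|\Big)^{2k}.
$$
By Khintchine's inequality for bounded centred variables, the first term on the right is at most $(CkB)^k$, with $C$ absolute. The second is at most $2kp^{-1/2}|U|^kB^k\leq B^k$, by \eqref{small}. Hence $B\ll Z$.

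For (b), put
$$
\Psi(x)=\sum_{I\subset U,\ |I|=k}\ \prod_{u\in I}h_u(x-u),\qquad V=\sum_{I\subset U,\ |I|=k}\ \prod_{u\in I}w_u.
$$
Then $\Psi^2=V^2$ on $\A'$. We expand $\Psi^2$ and apply Lemma \ref{weil} to each term. Only the diagonal terms have a non-zero main part, so
$$
\frac\alpha2V^2\leq\frac1p\sum_x\Psi(x)^2\leq K^kV+\frac{2k}{\sqrt p}\big(|U|\alpha^{-4}\big)^{2k}\leq K^kV+1,
$$
by \eqref{small}. It follows that $V\leq4K^k/\alpha$. If $\sum_uw_u\geq kK$, then choosing the elements of $I$ one after the other shows that $k!\,V\geq(\sum_uw_u-kK)^k$. In all cases,
$$
\sum_uw_u\leq kK+kK(4/\alpha)^{1/k}\leq5KZ,
$$
and the lemma is proved.

We now sieve once in each variable. First fix $u\in U$, and consider the functions
$$
h_v(y)=\E_{x\in\A'}\,1_{S_{uv}}\left(\frac{x-u}y\right)-\tau_{uv}\qquad(v\in U).
$$
They have mean zero. Since $h_v+\tau_{uv}$ takes its values in $[0,1]$, we have $\E h_v^2\leq\tau_{uv}$. By \eqref{wiener}, $\|h_v\|_W\leq(2/\alpha)^{1/2}\leq1/\alpha$. By the definition of $S_{uv}$, we have $h_v(y-v)=-\tau_{uv}$ for $y\in\A'$. Lemma \ref{sieve}(b) with $K=1$ therefore gives
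$$
W_u:=\sum_{v\in U}\tau_{uv}\leq5Z.
$$

Next, consider the functions
$$
H_u(x)=\sum_{v\in U}\E_{y\in\A'}\,1_{S_{uv}}\left(\frac x{y-v}\right)-W_u\qquad(u\in U).
$$
For the same reasons, $\E H_u=0$, $\|H_u\|_W\leq|U|/\alpha\leq\alpha^{-4}$, and $H_u(x-u)=-W_u$ for $x\in\A'$. Parseval's identity, the Cauchy--Schwarz inequality and Lemma \ref{sieve}(a) give
$$
\E H_u^2=\sum_{\chi\neq1}\Big|\sum_{v\in U}\widehat{1_{S_{uv}}}(\chi)\,\E_{y\in\A'}\,\overline\chi(y-v)\Big|^2\ll Z\sum_{v\in U}\sum_\chi\big|\widehat{1_{S_{uv}}}(\chi)\big|^2=ZW_u.
$$
We may thus apply Lemma \ref{sieve}(b) again, with $K$ a constant multiple of $Z$. We obtain
$$
\sum_{u,v\in U}\tau_{uv}=\sum_{u\in U}W_u\ll Z^2,
$$
which proves Theorem \ref{Th4}.

\end{document}
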